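\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\cg}{cov.gon}
\DeclareMathOperator{\rk}{rk}
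\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{Singular Siegel modular forms and irrationality of Kuga varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the covering gonality of the Siegel modular variety of genus $g$ and full level $\ell$
is at least a constant multiple of $\ell^{\lfloor g/4\rfloor}$.
The same bound holds for the degree of irrationality of every Kuga variety over it.
The previously known bound was linear in $\ell$.
The result follows from an inequality, valid for every arithmetic group,
between the covering gonality and the order of the jets generated by modular forms of singular weight.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

In this article we use Siegel modular forms of small weight to measure how far
Siegel modular varieties and the universal abelian varieties over them are from being rational.
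Let $\Lambda$ be a nondegenerate symplectic lattice of rank $2g$ with $g\geq 4$.
For a finite-index subgroup $\G$ of ${\rm Sp}(\Lambda)$, we write $A(\G)$ for the Siegel modular variety
and $X^{n}(\G)\to A(\G)$ for the $n$-fold Kuga family (\cite{Ma}), with $X^{0}(\G)=A(\G)$.
Let $\G(\ell)$ be the kernel of the action of ${\rm Sp}(\Lambda)$ on $\Lambda/\ell\Lambda$.

Ma \cite{Ma} identified the pluricanonical forms on $X^{n}(\G)$ with modular forms of weight divisible by $g+n+1$,
and the Kodaira dimension of these varieties has been studied on this basis (\cite{Ma}, \cite{PSS}).
We consider two invariants which can keep growing after the Kodaira dimension has reached its maximum (\cite{BDELU}).
The \textit{degree of irrationality} $\irr V$ of a variety $V$ is the least degree of
a dominant rational map $V\dashrightarrow \proj^{\dim V}$.
The \textit{covering gonality} $\cg V$ is the least gonality of a curve through a very general point of $V$.
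Our main result is the following.

\begin{theorem}[\S \ref{sec: proof 1.1}]\label{thm: level}
There is a constant $c>0$, depending only on $\Lambda$, such that for all $\ell\geq 1$ and $n\geq 0$,
\begin{equation}\label{eqn: level}
\irr X^{n}(\G(\ell)) \: \geq \: \cg A(\G(\ell)) \: \geq \: c\, \ell^{\lfloor g/4\rfloor}.
\end{equation}
\end{theorem}

The problem of bounding these invariants for moduli of abelian varieties and of curves
was posed by Donagi (\cite{BDELU} Problem 4.4).
Upper bounds for abelian surfaces are given in \cite{ABL},
and Farkas \cite{Fa} obtained a lower bound, linear in $g$,
for the genus of curves covering the moduli space of curves.
In the level aspect, the gonality of modular curves grows like $\ell^{3}$ (\cite{Ab}).
For general $g$, after the work of Nadel \cite{Na}, Noguchi \cite{No} and Hwang--To \cite{HT} on the genus,
Brunebarbe \cite{Br} proved in the principally polarized case that
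every curve in $A(\G(\ell))$ has gonality at least $\ell/6g$.
To our knowledge this was also the best bound for the two invariants in \eqref{eqn: level}.
Theorem \ref{thm: level} improves its order of growth for $g\geq 8$,
with an exponent that tends to infinity with $g$.
Thus the order $\ell^{2g}$ of a full level structure on a family of abelian varieties
through a very general moduli point is bounded by a polynomial in the gonality of the base
whose degree does not depend on $g$.

Theorem \ref{thm: level} comes from a relation between gonality and modular forms which holds for every $\G$.
A modular form of weight $k<g/2$ is \textit{singular}:
its Fourier expansion is supported on matrices of rank $\leq 2k$.
Hence it satisfies a system of linear differential equations.
We say that the space $M_{k}(\G)$ of such forms \textit{generates singular $J$-jets} at a point
if it realizes there all the $J$-jets that these equations allow (Definition \ref{def: jets}).

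\begin{theorem}[\S \ref{sec: proof 1.2}]\label{thm: jets}
There is a constant $c_{0}>0$, depending only on $g$, with the following property.
Let $k$ be an integer with $1\leq k\leq g/4$.
If $M_{k}(\G)$ generates singular $J$-jets at some point, then
\begin{equation}\label{eqn: jets}
\cg A(\G) \: \geq \: c_{0}\, (J+1)^{k}.
\end{equation}
\end{theorem}

For $\G(\ell)$, the required forms are the restrictions to the zero section of
theta functions on the $2k$-fold Kuga family.

The proof of \eqref{eqn: jets} counts the leading Taylor coefficients of modular forms
along the graph in $A(\G)\times\proj^{1}$ of a pencil on a moving curve.
Counts of this kind are familiar from \cite{EKL} and \cite{Bo}.
The conormal bundle of the graph is only known to be seminegative,
and for arbitrary modular forms this gives nothing.
For singular forms, the leading coefficients lie in a subbundle
determined by a symmetric determinantal variety.
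We prove that in degree $j$, all but a fraction $O(j^{-k})$ of this subbundle is too negative to carry sections.
If this failed, the determinantal variety would contain a subvariety of small codimension and negligible height,
and we rule this out by studying its second fundamental form.
Filtering a coordinate ring by slopes goes back to Faltings--W\"ustholz \cite{FW},
ultraproducts of fields with heights are studied in \cite{BDHS},
and recovering a projective variety from its second fundamental form is a theme of Griffiths--Harris \cite{GH}.

We do not determine the true order of growth.
For unimodular $\Lambda$, the projection to level $1$ gives the upper bound $O(\ell^{g(2g+1)})$,
and our method as it stands cannot give an exponent quadratic in $g$ (Remark \ref{rem: limit}).
The constants come from a compactness argument and are not explicit,
so the theorems say nothing about level $1$.

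The plan of the paper is the following.
\S \ref{sec: prelim} collects background.
In \S \ref{sec: covering} we count jets along a covering curve.
\S \ref{sec: rigidity}, which uses only the notation of \S \ref{ssec: singular},
proves the rigidity statement for determinantal varieties.
We apply it in \S \ref{sec: slope} to obtain the slope estimate.
Theorems \ref{thm: jets} and \ref{thm: level} are proved in \S \ref{sec: proof 1.2} and \S \ref{sec: proof 1.1}.

\section{Preliminaries}\label{sec: prelim}

In this section we recall gonality, slopes, and singular modular forms.
Throughout the paper we fix an integer $1\leq k\leq g/4$ and put
\begin{equation*}
m=2k, \qquad r=g-m, \qquad N=\frac{g(g+1)}{2}, \qquad D=mg-\frac{m(m-1)}{2}.
\end{equation*}

\subsection{Covering gonality}\label{ssec: gonality}

A covering family of $d$-gonal curves on a complex projective variety $V$ consists of
\begin{itemize}
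\item a smooth projective family $\pi\colon\mathcal{C}\to B$ of connected curves over a smooth variety,
\item a dominant morphism $u\colon \mathcal{C}\to V$ which is nonconstant on the fibers, and
\item a morphism $\phi\colon\mathcal{C}\to\proj^{1}$ of degree $d$ on the fibers.
\end{itemize}
The least such $d$ is $\cg V$, and it is a birational invariant (see \cite{BDELU} \S 1).

\begin{lemma}\label{lem: gonality}
Let $V'\dashrightarrow V$ be a dominant rational map with $\dim V>0$.

(1) We have $\irr V'\geq \cg V$.

(2) If the map is generically finite of degree $a$, then $\cg V'\leq a\cdot\cg V$.
\end{lemma}

\begin{proof}
(1) Take a generically finite map of degree $d$ from $V'$ to a projective space.
The inverse images of lines give curves of gonality $\leq d$ through a general point of $V'$
in a general direction. Their images are curves covering $V$,
and gonality does not increase on passing to the image of a curve.

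(2) Take the inverse images of the curves of a covering family on $V$.
\end{proof}

\subsection{Slopes}\label{ssec: slopes}

Let $\cV$ be a vector bundle on a smooth complex projective curve.
We write $\cV^{\geq s}$ for the step of its Harder--Narasimhan filtration that collects the slopes $\geq s$.
Homomorphisms preserve these subbundles.
Since tensor products of semistable bundles are semistable (\cite{La} \S 6.4), we have
\begin{equation}\label{eqn: tensor}
\cV_{1}^{\geq s_{1}}\otimes \cV_{2}^{\geq s_{2}} \subset (\cV_{1}\otimes\cV_{2})^{\geq s_{1}+s_{2}}.
\end{equation}

Suppose that $\cV$ is a subsheaf of a trivial bundle.
Then all slopes of $\cV^{\vee}$ are $\geq 0$.
A coordinate projection embeds $\cV$ in $\cO^{\rk \cV}$,
so for a line bundle $M$ of degree $\geq 0$ we have
\begin{equation}\label{eqn: h0}
h^{0}(\cV\otimes M)\leq \rk \cV\cdot(\deg M+1).
\end{equation}

\subsection{Siegel modular varieties}\label{ssec: siegel}

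We fix a symplectic basis of $\Lambda_{\Q}$.
Then $\G$ is an arithmetic subgroup of ${\rm Sp}(2g,\Q)$,
and $A(\G)$ is the quotient of the Siegel upper half space $\mathfrak{H}_{g}$ by $\G$.

When $\G$ is neat, we choose a smooth projective toroidal compactification $\bar{A}$ of $A(\G)$
whose boundary $\Delta$ is a normal crossing divisor.
The Hodge bundle has a canonical extension $\mathcal{E}$ to $\bar{A}$, of rank $g$.
Writing $L=\det\mathcal{E}$, we have (\cite{Mu})
\begin{equation*}
\Omega^{1}_{\bar{A}}(\log\Delta)\simeq S^{2}\mathcal{E}, \qquad
M_{k}(\G)=H^{0}(\bar{A}, L^{\otimes k}).
\end{equation*}
A power of $L$ comes from an ample line bundle on the Satake compactification.
Hence $L$ has positive degree on every curve in $\bar{A}$ that meets $A(\G)$.

\subsection{Singular modular forms}\label{ssec: singular}

Let $E$ be a $g$-dimensional vector space over a field of characteristic $0$.
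We view elements of $S^{2}E$ as symmetric maps $E^{\vee}\to E$, and put
\begin{equation*}
\Sigma=\Sigma(E)=\{ \, \xi\in S^{2}E \: | \: \rk\xi\leq m \, \}.
\end{equation*}
This is an irreducible cone of dimension $D$.
Its coordinate ring $R=\bigoplus_{j}R_{j}$ is Cohen--Macaulay (\cite{Ku}).
We write $H_{j}(E)\subset S^{j}(S^{2}E)$ for the dual of $R_{j}$.
Since $R$ contains $D$ algebraically independent linear forms,
\begin{equation}\label{eqn: hilbert}
\dim R_{\leq J}\geq \binom{J+D}{D}\geq \frac{(J+1)^{D}}{D!}.
\end{equation}

We identify the cotangent spaces of $\mathfrak{H}_{g}$ with $S^{2}\C^{g}$ by the trace pairing.
A polynomial $P$ on $S^{2}\C^{g}$ then defines a differential operator $P(\partial)$ with constant coefficients,
characterized by $P(\partial)\exp(\tr \tau\xi)=P(\xi)\exp(\tr\tau\xi)$.
Let $f\in M_{k}(\G)$.
Since $k<g/2$, the Fourier coefficients of $f$ vanish at matrices of rank $>2k$ (\cite{Re}, \cite{Fr}).
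Therefore $P(\partial)f=0$ whenever $P$ vanishes on $\Sigma$.
The $J$-jet of $f$ at $\tau$, namely the linear form $P\mapsto (P(\partial)f)(\tau)$
on polynomials of degree $\leq J$, is thus an element of $R_{\leq J}^{\vee}$.
In particular, if $f$ vanishes to order $\geq j$ at $\tau$,
then its $j$-th derivative at $\tau$ lies in $H_{j}(\mathcal{E}_{\tau})\otimes L_{\tau}^{\otimes k}$.

\begin{definition}\label{def: jets}
We say that $M_{k}(\G)$ \textit{generates singular $J$-jets} at $\tau$ if
the jet map $M_{k}(\G)\to R_{\leq J}^{\vee}$ at $\tau$ is surjective.
\end{definition}

\section{Jets along a covering curve}\label{sec: covering}

In this section we reduce Theorem \ref{thm: jets} to a question about vector bundles on curves.
Only the following data will be retained from a covering family.

\begin{definition}\label{def: admissible}
An \textit{admissible pair} $(E,\cN)$ on a smooth complex projective curve $C$ consists of
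a vector bundle $E$ of rank $g$ and degree $\delta>0$ and a subsheaf $\cN\subset S^{2}E$ such that
\begin{enumerate}
\item $S^{2}E/\cN$ is a torsion sheaf whose stalks are cyclic modules, and
\item $\cN$ is isomorphic to a subsheaf of a trivial bundle.
\end{enumerate}
We denote by $\cH_{j}$ the subbundle of $S^{j}\cN$ whose generic fiber is $H_{j}(E_{\C(C)})$.
\end{definition}

Admissible pairs remain admissible after pullback by a finite cover of $C$.

\begin{proposition}\label{prop: count}
Let $\G$ be neat and put $d=\cg A(\G)$.
Assume that $M_{k}(\G)$ generates singular $J$-jets at some point.
Then there are a curve $C$, a morphism $\phi\colon C\to\proj^{1}$ of degree $d$
and an admissible pair $(E,\cN)$ on $C$ such that for every integer $t\geq 0$,
\begin{equation}\label{eqn: count}
(t+1)\dim R_{\leq J} \: \leq \: \sum_{j=0}^{J}h^{0}(\cH_{j}\otimes M_{t}),
\end{equation}
where $M_{t}=(\det E)^{\otimes k}\otimes\phi^{\ast}\cO(t)$.
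\end{proposition}

\subsection{Construction of the pair}

We choose a subspace $\mathcal{M}\subset M_{k}(\G)$ which maps isomorphically to $R_{\leq J}^{\vee}$ at the given point.
The points at which no nonzero element of $\mathcal{M}$ vanishes to order $>J$
form a nonempty Zariski open set $A^{\circ}\subset A(\G)$.

Take a covering family $(\pi,u,\phi)$ of $d$-gonal curves on $\bar{A}$.
Replacing $B$ by $B\times{\rm PGL}_{2}$, we may assume that
$(u,\phi)\colon\mathcal{C}\to\bar{A}\times\proj^{1}$ is dominant.
After shrinking $B$, the reduced divisor $\mathcal{S}=u^{-1}(\Delta)$ is \'etale over $B$.
Let $C$ be a general fiber, and put $S=\mathcal{S}\cap C$ and $E=u^{\ast}\mathcal{E}|_{C}$.
Then $u(C)$ meets $A^{\circ}$, and $\deg E>0$.

Pullback of forms gives a homomorphism
\begin{equation}\label{eqn: pullback}
S^{2}E\oplus\phi^{\ast}K_{\proj^{1}} \to \Omega^{1}_{\mathcal{C}}(\log\mathcal{S})|_{C},
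\end{equation}
which is injective by generic smoothness.
Let $\mathcal{K}$ be the kernel of its composition with the projection to $K_{C}(S)$.
This is a subbundle, namely the logarithmic conormal bundle of $C\to \bar{A}\times\proj^{1}$.
By \eqref{eqn: pullback}, $\mathcal{K}$ embeds in the trivial bundle $\pi^{\ast}\Omega^{1}_{B}|_{C}$.

Since $\phi^{\ast}K_{\proj^{1}}\to K_{C}(S)$ is injective,
the first projection maps $\mathcal{K}$ isomorphically onto a subsheaf $\cN$ of $S^{2}E$.
The quotient $S^{2}E/\cN$ embeds in $K_{C}(S)/\phi^{\ast}K_{\proj^{1}}$,
so it is torsion with cyclic stalks.
Thus $(E,\cN)$ is admissible.

\subsection{Proof of \eqref{eqn: count}}

We view the elements $\Phi$ of
$\mathcal{F}^{0}=\mathcal{M}\otimes H^{0}(\proj^{1},\cO(t))$
as sections of $L^{\otimes k}\boxtimes\cO(t)$ on $\bar{A}\times\proj^{1}$.
Let $\mathcal{F}^{j}$ be the subspace of those $\Phi$ for which the modular form $\Phi(\cdot,\phi(x))$
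vanishes to order $\geq j$ at $u(x)$ for general $x\in C$.
Since $u(C)$ meets $A^{\circ}$, we have $\mathcal{F}^{J+1}=0$.
It therefore suffices to construct an injection
\begin{equation}\label{eqn: leading}
\mathcal{F}^{j}/\mathcal{F}^{j+1}\hookrightarrow H^{0}(\cH_{j}\otimes M_{t}).
\end{equation}

Let $\Phi\in\mathcal{F}^{j}$.
Near a general point, the curve is a graph $\tau=\tau(y)$, where $y$ is a coordinate on $\proj^{1}$.
In the coordinates $(\tau-\tau(y), y)$, the section $\Phi$ vanishes to order $\geq j$ along this graph.
So all its derivatives of order $<j$ vanish along the whole of $C$.
Applying $j$ local logarithmic vector fields to $\Phi$ and restricting to $C$,
we then obtain a well-defined holomorphic section of
\begin{equation*}
S^{j}(S^{2}E\oplus\phi^{\ast}K_{\proj^{1}})\otimes M_{t}.
\end{equation*}
At a general point this section is a polynomial in the entries of $d(\tau-\tau(y))$,
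so it lies in $S^{j}\mathcal{K}\otimes M_{t}$.
As $S^{j}\mathcal{K}$ is a subbundle, the same holds everywhere.

Its first projection is a section of $S^{j}\cN\otimes M_{t}$,
whose value at a general point $x$ is the $j$-th derivative of $\Phi(\cdot,\phi(x))$ at $u(x)$.
By \S \ref{ssec: singular}, this is a section of $\cH_{j}\otimes M_{t}$.
It vanishes exactly when $\Phi\in\mathcal{F}^{j+1}$.
This gives \eqref{eqn: leading} and proves Proposition \ref{prop: count}.
\qed

\section{Rigidity of symmetric determinantal varieties}\label{sec: rigidity}

In this section we show that a subvariety of $\Sigma(E)$ of small codimension
remembers part of the tensor structure of $S^{2}E$.

Let $\K_{0}\subset\K$ be algebraically closed fields of characteristic $0$,
and let $E$ be a $g$-dimensional $\K$-vector space.
We fix an \textit{arbitrary} linear isomorphism $S^{2}E\simeq\K^{N}$,
and call a point, subvariety or map \textit{$\K_{0}$-rational} if it is defined over $\K_{0}$ in these coordinates.
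The variety $\Sigma$ itself need not be $\K_{0}$-rational.

\begin{proposition}\label{prop: rigidity}
Let $Y\subset\Sigma$ be an irreducible $\K_{0}$-rational subvariety of codimension $e<k$,
contained in a $\K_{0}$-rational linear subspace $W\subset S^{2}E$.
Let $\xi$ be a smooth $\K_{0}$-rational point of $Y$ of rank $m$.
Let $F\subset E$ be the image of $\xi$ and put $Q=E/F$.

Then there are a $\K_{0}$-rational subspace $W'\subset W$ of dimension $N-e$ and a basis of $Q$ such that
the projection $W'\to S^{2}Q$ is surjective, and is $\K_{0}$-rational for the induced basis of $S^{2}Q$.
\end{proposition}

The assumption $e<k\leq g/4$ will be used through the inequalities
\begin{equation}\label{eqn: numerics}
m>2e, \qquad r\geq 2e+2.
\end{equation}

\subsection{The second fundamental form}

Let $U=Q^{\vee}\subset E^{\vee}$, which has dimension $r$.
The tensor $\xi$ defines a nondegenerate symmetric form $\xi^{-1}$ on $F$.
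In block form for a splitting $E\simeq F\oplus Q$, the variety $\Sigma$ consists near $\xi$ of the matrices
\begin{equation}\label{eqn: block}
\begin{pmatrix} X & A \\ {}^{t}\!A & {}^{t}\!A X^{-1}A \end{pmatrix}.
\end{equation}
In particular $T_{\xi}\Sigma$ is the kernel of $S^{2}E\to S^{2}Q$.
The tangent space $T=T_{\xi}Y$ has codimension $e$ in it.
Restriction of $v\in T$ to $U$ defines a linear map
\begin{equation*}
\rho\colon T\to\Hom(U,F)
\end{equation*}
whose image has codimension $\leq e$.
For a subspace $U_{1}\subset U$ we put $T_{U_{1}}=\{ v\in T \, | \, vU_{1}=0 \}$,
and we write $T_{u}$ when $U_{1}=\K u$.

Let $\II\colon S^{2}T\to W/T$ be the second fundamental form of $Y$ at $\xi$.
Thus $\II(v^{2})$ is the class of $w$, for any formal arc $\xi+sv+s^{2}w+\cdots$ in $Y$.
This map is $\K_{0}$-rational.
Its compositions with the linear forms on $S^{2}E/T$ make up a $\K_{0}$-rational space
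$\fQ\subset S^{2}T^{\vee}$ of quadratic forms on $T$.

The space of linear forms on $S^{2}E/T$ contains $S^{2}U=(S^{2}Q)^{\vee}$ with codimension $e$.
We write $q_{b}\in\fQ$ for the form attached to $b\in S^{2}U$, and $\fQ'\subset\fQ$ for the space of these forms.
Then $\dim\fQ/\fQ'\leq e$.
By \eqref{eqn: block},
\begin{equation*}
q_{u^{2}}(v)=\xi^{-1}(vu,vu), \qquad u\in U, \; v\in T.
\end{equation*}

\begin{lemma}\label{lem: injective}
If $q_{b}$ vanishes on $T_{U_{1}}$, then $b\in U_{1}\cdot U$.
In particular, $b\mapsto q_{b}$ is injective.
\end{lemma}

\begin{proof}
Let $\bar{b}$ be the image of $b$ in $S^{2}(U/U_{1})$.
The quadratic form $\bar{b}\otimes\xi^{-1}$ on $\Hom(U/U_{1},F)$ has rank $m\cdot\rk\bar{b}$.
It vanishes on the subspace $\rho(T_{U_{1}})=\rho(T)\cap\Hom(U/U_{1},F)$, which has codimension $\leq e$.
So its rank is at most $2e<m$, and hence $\bar{b}=0$.
\end{proof}

\begin{lemma}\label{lem: surjective}
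There is a subspace $U'\subset U$ of dimension $r-e$ such that $T\to\Hom(U',F)$ is surjective.
\end{lemma}

\begin{proof}
The annihilator of $\rho(T)$ in $U\otimes F^{\vee}$ has dimension $\leq e$,
and we need it to meet $U'\otimes F^{\vee}$ trivially.
The subspaces $U'$ for which $U'\otimes F^{\vee}$ contains a given nonzero tensor
have codimension $\geq e$ in the Grassmannian.
The lines in the annihilator form a family of dimension $<e$.
Hence a general $U'$ works.
\end{proof}

\begin{lemma}\label{lem: tangent}
There is a nonzero $u\in U'$ such that every $q\in\fQ$ vanishing on $T_{u}$
is of the form $q_{b}$ with $b\in u\cdot U$.
\end{lemma}

\begin{proof}
Suppose not.
By Lemma \ref{lem: injective}, for every nonzero $u\in U'$ some $q\in\fQ\setminus\fQ'$ vanishes on $T_{u}$.
Such pairs $(u,q)$ define a constructible subset of $\proj(U')\times\proj(\fQ/\fQ')$ of dimension $\geq r-e-1$.
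Its projection to the second factor has a fiber of dimension $\geq r-2e\geq 2$.
This fiber is not contained in a line.
So there are $q\in\fQ\setminus\fQ'$, linearly independent $u_{1},u_{2},u_{3}\in U'$,
and $b_{1},b_{2},b_{3}\in S^{2}U$ such that $q-q_{b_{i}}$ vanishes on $T_{u_{i}}$.

By Lemma \ref{lem: injective}, we have $b_{i}\equiv b_{j}$ modulo $u_{i}U+u_{j}U$.
Extend $u_{1},u_{2},u_{3}$ to a basis of $U$.
Every quadratic monomial in this basis omits some $u_{i}$ with $i\leq 3$,
and its coefficient in $b_{i}$ is the same for all such $i$.
These coefficients define an element $b\in S^{2}U$ with $b\equiv b_{i}$ modulo $u_{i}U$ for $i=1,2,3$.
Hence $q-q_{b}$ vanishes on each of $T_{u_{1}},T_{u_{2}},T_{u_{3}}$.

By Lemma \ref{lem: surjective}, the $3m$ components of $vu_{1},vu_{2},vu_{3}$
are part of a system of linear coordinates on $T$.
Every monomial of $q-q_{b}$ must contain a coordinate from each of these three groups.
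Since $q-q_{b}$ is quadratic, it is zero. This contradicts $q\notin\fQ'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: rigidity}}

Let $\fQ_{m}\subset\fQ$ be the locus of forms of rank $\leq m$. It is $\K_{0}$-rational.
It contains the Veronese cone $\mathfrak{V}=\{ q_{u^{2}} \, | \, u\in U \}$,
which is irreducible of dimension $r$ by Lemma \ref{lem: injective}.

Take $u$ as in Lemma \ref{lem: tangent}.
Since $v\mapsto vu$ maps $T$ onto $F$, the form $q_{u^{2}}$ has rank exactly $m$ and radical $T_{u}$.
A tangent vector to $\fQ_{m}$ at such a point is a form vanishing on the radical.
By Lemma \ref{lem: tangent}, the Zariski tangent space of $\fQ_{m}$ at $q_{u^{2}}$ has dimension $\leq r$.
Therefore $\mathfrak{V}$ is an irreducible component of $\fQ_{m}$.
As $\K_{0}$ is algebraically closed, $\mathfrak{V}$ and its span $\fQ'$ are $\K_{0}$-rational.

The linear isomorphisms $S^{2}\K^{r}\to\fQ'$ that carry the cone of squares to $\mathfrak{V}$
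form a nonempty constructible set defined over $\K_{0}$, so one of them is $\K_{0}$-rational.
Every linear automorphism of $S^{2}\K^{r}$ preserving the cone of squares comes from ${\rm GL}_{r}(\K)$.
Hence there is a basis of $U$ for which the injection $S^{2}U\to\fQ$ is $\K_{0}$-rational.
We give $Q$ the dual basis.

The dual of $S^{2}U\to\fQ$ is the projection from the image of $\II$ to $S^{2}Q$.
This projection is thus surjective and $\K_{0}$-rational.
Choose a $\K_{0}$-rational complement to its kernel, and let $W'\subset W$ be the inverse image of this complement.
Since $T$ maps to zero in $S^{2}Q$, the map $W'\to S^{2}Q$ is surjective and $\K_{0}$-rational.
Finally, $\dim W'=\dim T+\dim S^{2}Q=N-e$.
\qed

\section{Slope estimate}\label{sec: slope}

The bundle $\cH_{j}$ of an admissible pair has rank of order $j^{D-1}$.
In this section we prove that its sections behave as if the rank were smaller by the factor $j^{k}$.
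It is essential that the constant does not depend on the curve or on the pair.

\begin{theorem}\label{thm: slope}
There is a constant $c_{1}$, depending only on $g$, such that for every admissible pair
and every line bundle $M$ with $0\leq\deg M\leq (k+1)\delta$ we have
\begin{equation*}
h^{0}(\cH_{j}\otimes M) \: \leq \: c_{1}\, \delta\, (j+1)^{D-k-1} \qquad (j\geq 0).
\end{equation*}
\end{theorem}

\subsection{Reduction to a single degree}

We put $\cR_{j}=\cH_{j}^{\vee}$.
This is the image of $S^{j}\cN^{\vee}$ in the coordinate ring $R$ of $\Sigma(E_{\C(C)})$,
so $\bigoplus_{j}\cR_{j}$ is a sheaf of graded algebras with generic fiber $R$.
By Definition \ref{def: admissible} (2) and \eqref{eqn: tensor},
\begin{equation}\label{eqn: mult}
\cR_{j}=\cR_{j}^{\geq 0}, \qquad
\cR_{j}^{\geq s}\cdot\cR_{j'}^{\geq s'}\subset\cR_{j+j'}^{\geq s+s'}.
\end{equation}
We write $R_{j}^{\geq s}\subset R_{j}$ for the generic fiber of $\cR_{j}^{\geq s}$.

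\begin{proposition}\label{prop: base locus}
There is an integer $a\geq 1$, depending only on $g$ and $k$, such that for every admissible pair
the common zero locus of $R_{a}^{\geq\delta/a}$ has codimension $\geq k$ in $\Sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: slope}, assuming Proposition \ref{prop: base locus}]
Since $R$ is Cohen--Macaulay, general elements $P_{1},\dots,P_{k}$ of $R_{a}^{\geq\delta/a}$ form a regular sequence.
Put $b=a(k+2)$ and $I=(P_{1}^{b},\dots,P_{k}^{b})$.
By \eqref{eqn: mult}, we have $I_{j}\subset R_{j}^{\geq (k+2)\delta}$.

A section of $\cH_{j}\otimes M$ is a homomorphism $\cR_{j}\to M$,
and it kills $\cR_{j}^{\geq (k+2)\delta}$ because $\deg M<(k+2)\delta$.
So all sections lie in $\cV\otimes M$ for a subbundle $\cV\subset\cH_{j}$ of rank $\dim (R/I)_{j}$.
Since $\cV$ is a subsheaf of a trivial bundle, \eqref{eqn: h0} gives
\begin{equation*}
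h^{0}(\cH_{j}\otimes M)\leq (k+2)\,\delta\,\dim (R/I)_{j}.
\end{equation*}
The Hilbert series of $R/I$ is $(1-z^{ab})^{k}$ times that of $R$, so it depends only on $g$ and $k$.
As $R/I$ has Krull dimension $D-k$, the theorem follows.
\end{proof}

The rest of this section proves Proposition \ref{prop: base locus}.
Suppose that it is false.
For every $i\geq 1$ we choose an admissible pair $(E_{i},\cN_{i})$ on a curve $C_{i}$,
of degree $\delta_{i}$, for which the conclusion fails with $a=i$.
We fix embeddings $\cN_{i}\subset\cO_{C_{i}}^{N}$.
They identify the generic fiber of $S^{2}E_{i}$ with $\C(C_{i})^{N}$.
The sheaves $\cH_{j}$, $\cR_{j}$ of the $i$-th pair are denoted by $\cH_{i,j}$, $\cR_{i,j}$.

\subsection{The field of elements of negligible height}

Let $K_{i}$ be an algebraic closure of $\C(C_{i})$.
If $x\in K_{i}$ is a function on a finite cover $C'\to C_{i}$, its height $h(x)$ is
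the degree of its polar divisor divided by the degree of the cover.

We fix a nonprincipal ultrafilter on the set of indices $i$.
The words ``almost all'' and the symbol $o(\cdot)$ refer to this ultrafilter.
Let $\K$ be the ultraproduct of the fields $K_{i}$, which is algebraically closed, and put
\begin{equation*}
\K_{0}=\{ \, (x_{i})\in\K \: | \: h(x_{i})=o(\delta_{i}) \, \}.
\end{equation*}
The heights of $x\pm y$ and $xy^{\pm1}$ are at most $h(x)+h(y)$,
and the height of a root of a monic polynomial is at most the sum of the heights of the coefficients.
Hence $\K_{0}$ is an algebraically closed subfield of $\K$.

Let $\mathbb{E}$ be the ultraproduct of the spaces $E_{i}\otimes K_{i}$.
Our embeddings give an isomorphism $S^{2}\mathbb{E}\simeq\K^{N}$,
so we are in the setting of \S \ref{sec: rigidity}.

\begin{lemma}\label{lem: limit}
There are a $\K_{0}$-rational subspace $W\subset S^{2}\mathbb{E}$ and
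an irreducible $\K_{0}$-rational subvariety $Y\subset\Sigma(\mathbb{E})\cap W$
of codimension $e<k$ in $\Sigma(\mathbb{E})$.
Moreover, $W$ is the ultraproduct of the geometric generic fibers of
subbundles $\cG_{i}\subset\cN_{i}$ with $\deg\cG_{i}=o(\delta_{i})$.
\end{lemma}

\begin{proof}
For a real number $\eta>0$, let $\fb_{j}(\eta)$ be the space of homogeneous polynomials $(P_{i})$
of degree $j$ on $\K^{N}$ such that the restriction of $P_{i}$ to $\Sigma$ lies in
$\cR_{i,j}^{\geq\eta\delta_{i}}\otimes K_{i}$ for almost all $i$.
These spaces increase as $\eta$ decreases.
By finite dimensionality there is $\eta_{j}>0$ such that
$\fb_{j}(\eta)$ is a fixed space $\fb_{j}$ for all $\eta\leq\eta_{j}$.
By \eqref{eqn: mult}, $\fb=\bigoplus_{j}\fb_{j}$ is an ideal, and it contains the ideal of $\Sigma(\mathbb{E})$.

We first show that $\fb$ is defined over $\K_{0}$.
Let $\cG_{i,j}\subset\cH_{i,j}$ be the annihilator of $\cR_{i,j}^{\geq\eta_{j}\delta_{i}}$.
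For each $\eta\leq\eta_{j}$, the slopes of $\cG_{i,j}^{\vee}$ lie in $[0,\eta\delta_{i})$ for almost all $i$.
Hence $\deg\cG_{i,j}=o(\delta_{i})$.
The saturation of $\cG_{i,j}$ in the trivial bundle $S^{j}(\cO_{C_{i}}^{N})$
has degree between $\deg\cG_{i,j}$ and $0$.
So the ratios of its Pl\"ucker coordinates have height $o(\delta_{i})$.
This means that the annihilator of $\fb_{j}$ is $\K_{0}$-rational, and hence so is $\fb_{j}$.

Next we bound the dimension of the zero locus of $\fb$.
Choose $j_{0}$ such that $\fb$ is generated in degrees $\leq j_{0}$.
For almost all $i$ we have $i\geq j_{0}$ and $1/i\leq\eta_{j}$ for all $j\leq j_{0}$.
Then \eqref{eqn: mult} gives
\begin{equation*}
\cR_{i,j}^{\geq\eta_{j}\delta_{i}}\cdot\cR_{i,i-j} \subset \cR_{i,i}^{\geq\delta_{i}/i} \qquad (j\leq j_{0}).
\end{equation*}
So the common zero locus in $\Sigma$ of the $\cR_{i,j}^{\geq\eta_{j}\delta_{i}}$ with $j\leq j_{0}$
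contains that of $\cR_{i,i}^{\geq\delta_{i}/i}$, which has dimension $>D-k$ by assumption.
For a bounded number of polynomials of bounded degree,
a lower bound on the dimension of the zero locus is a constructible condition on the coefficients.
It therefore passes to the ultraproduct, and the zero locus of $\fb$ has dimension $>D-k$.

We take for $Y$ a component of maximal dimension of this locus,
for $W$ the zero locus of $\fb_{1}$, and $\cG_{i}=\cG_{i,1}\subset\cH_{i,1}=\cN_{i}$.
\end{proof}

\subsection{Completion of the proof}

The tensors of rank $<m$ have codimension $r+1$ in $\Sigma(\mathbb{E})$.
The tensors of rank $m$ whose image contains a given nonzero vector have codimension $r$.
Since $r>e$ and the $\K_{0}$-rational points are Zariski dense in $Y$,
there are finitely many smooth $\K_{0}$-rational points $\xi_{1},\dots,\xi_{p}$ of $Y$ of rank $m$
whose images satisfy
\begin{equation}\label{eqn: intersection}
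F_{1}\cap\cdots\cap F_{p}=0.
\end{equation}

Let $\xi$ be one of these points, with image $F$.
Proposition \ref{prop: rigidity} gives a subspace $W'\subset W$ and
a basis $\varepsilon_{1},\dots,\varepsilon_{r}$ of $\mathbb{E}/F$.
We choose a $\K_{0}$-rational basis $(w_{\nu})$ of $W'$,
part of which maps bijectively to the monomials $\varepsilon_{\alpha}\varepsilon_{\beta}$ and the rest to zero.

We represent these data, for all $p$ points, by sequences.
For almost all $i$ the representatives satisfy the same linear relations,
and they are defined over a finite cover of $C_{i}$.
We pull everything back to this cover.
This multiplies $\delta_{i}$, all degrees and all heights by the same number.
From now on we drop the index $i$.

\begin{lemma}\label{lem: quotient}
Let $\overline{E}$ be the quotient bundle of $E$ defined by $F$,
and put $\mathcal{L}=\bigoplus_{\alpha}\cO_{C}\,\varepsilon_{\alpha}$.
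Then there is an effective divisor $Z$ of degree $o(\delta)$ such that $\overline{E}\subset\mathcal{L}(2Z)$.
\end{lemma}

\begin{proof}
We compare the following three sheaves with generic fiber $W'$:
\begin{equation*}
\mathcal{W}=W'\cap\cN, \qquad \mathcal{A}=W'\cap\cO_{C}^{N}, \qquad
\mathcal{B}=\bigoplus_{\nu}\cO_{C}\,w_{\nu}.
\end{equation*}
The coordinates of the $w_{\nu}$ have height $o(\delta)$,
and so do the entries of the inverse of an invertible maximal submatrix of these coordinates.
Thus $\mathcal{B}(-Z_{1})\subset\mathcal{A}\subset\mathcal{B}(Z_{1})$
for an effective divisor $Z_{1}$ of degree $o(\delta)$.
Next, $\mathcal{A}/\mathcal{W}$ embeds in $(W\cap\cO_{C}^{N})/\cG$,
which has length at most $-\deg\cG=o(\delta)$.
Hence there is an effective divisor $Z$ of degree $o(\delta)$ with
$\mathcal{B}(-Z)\subset\mathcal{W}\subset\mathcal{B}(Z)$.
The image $\mathcal{I}$ of $\mathcal{W}$ in $S^{2}\overline{E}$ therefore satisfies
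\begin{equation}\label{eqn: sandwich}
(S^{2}\mathcal{L})(-Z)\subset\mathcal{I}\subset (S^{2}\mathcal{L})(Z).
\end{equation}

The sheaf $\cN/\mathcal{W}$ is locally free of rank $e$, and $S^{2}E/\cN$ has cyclic stalks.
So the stalks of $S^{2}E/\mathcal{W}$ are generated by $e+1$ elements.
The same is then true of its quotient $S^{2}\overline{E}/\mathcal{I}$.

Let $x\in C$, let $s$ be a uniformizer at $x$, and let $z$ be the multiplicity of $Z$ at $x$.
By the theory of elementary divisors, there are a basis $\varepsilon'_{1},\dots,\varepsilon'_{r}$ of $\mathcal{L}_{x}$
and integers $a_{1}\geq\cdots\geq a_{r}$ such that
the $s^{-a_{\alpha}}\varepsilon'_{\alpha}$ form a basis of $\overline{E}_{x}$.
The first inclusion in \eqref{eqn: sandwich} shows that $2a_{r}\geq -z$.
By the second inclusion, $(S^{2}\overline{E}/\mathcal{I})_{x}$ surjects onto
\begin{equation*}
S^{2}\overline{E}_{x} \, / \, (S^{2}\overline{E}_{x}\cap s^{-z}S^{2}\mathcal{L}_{x}).
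\end{equation*}
The minimal number of generators of this module is the number of pairs $\alpha\leq\beta$
with $a_{\alpha}+a_{\beta}>z$.
If $a_{1}+a_{r}>z$, there are at least $r$ such pairs.
This is impossible, because $r>e+1$ by \eqref{eqn: numerics}.
Therefore $a_{1}\leq z-a_{r}\leq 2z$, which proves the lemma.
\end{proof}

We apply Lemma \ref{lem: quotient} to $\xi_{1},\dots,\xi_{p}$.
By \eqref{eqn: intersection}, we obtain an injection $E\hookrightarrow\cO_{C}(Z')^{\oplus pr}$
for an effective divisor $Z'$ of degree $o(\delta)$. Then
\begin{equation*}
\delta=\deg E\leq g\deg Z'=o(\delta),
\end{equation*}
a contradiction.
This proves Proposition \ref{prop: base locus}, and hence Theorem \ref{thm: slope}.
\qed

\begin{remark}\label{rem: limit}
The saving $j^{k}$ in Theorem \ref{thm: slope} cannot be improved beyond $j^{2k}$.
On $\proj^{1}$, take $M=\cO(\delta)$ and $E=\cO^{\oplus g-1}\oplus M$.
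Choose sections with pairwise disjoint zeros of the $g$ nontrivial summands of $S^{2}E$.
Together with $S^{2}(\cO^{\oplus g-1})$ they span a trivial subsheaf $\cN$, and $(E,\cN)$ is admissible.
Then $\cH_{j}$ contains a trivial bundle with fiber $H_{j}(\C^{g-1})$, whose rank has order $j^{D-2k-1}$.
An exponent quadratic in $g$ would thus require properties of covering curves
beyond Definition \ref{def: admissible}.
\end{remark}

\section{Proof of Theorem \ref{thm: jets}}\label{sec: proof 1.2}

The group $\G\cap\G(3)$ is neat and has index at most $3^{4g^{2}}$ in $\G$,
and it still satisfies the hypothesis on jets.
By Lemma \ref{lem: gonality} (2), we may therefore assume that $\G$ is neat.

Let $d=\cg A(\G)$.
We apply Proposition \ref{prop: count} with $t=\lfloor\delta/d\rfloor$, where $\delta=\deg E$.
Then $t+1>\delta/d$ and $\deg M_{t}=k\delta+td\leq (k+1)\delta$.
Combining \eqref{eqn: hilbert}, \eqref{eqn: count} and Theorem \ref{thm: slope}, we obtain
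\begin{equation*}
\frac{\delta}{d}\cdot\frac{(J+1)^{D}}{D!}
\: \leq \: \sum_{j=0}^{J}h^{0}(\cH_{j}\otimes M_{t})
\: \leq \: c_{1}\,\delta\,(J+1)^{D-k}.
\end{equation*}
The degree $\delta$ cancels, and we find $d\geq (J+1)^{k}/(c_{1}D!)$.
\qed

\section{Proof of Theorem \ref{thm: level}}\label{sec: proof 1.1}

In this section we construct singular modular forms with many jets.
Let $\Lambda_{0}\subset\Lambda_{\Q}$ be the lattice spanned by the symplectic basis chosen in \S \ref{ssec: siegel},
and let $\G_{g}(\ell)\subset{\rm Sp}(\Lambda_{0})={\rm Sp}(2g,\Z)$ be the principal congruence subgroup of level $\ell$.

\begin{proposition}\label{prop: theta}
The space $M_{k}(\G_{g}(12\ell))$ generates singular $\ell$-jets at every point of $\mathfrak{H}_{g}$.
\end{proposition}

\begin{proof}
Let $\chi$ be a function on the integral $g\times m$ matrices which is periodic modulo $6\ell$.
For $\tau\in\mathfrak{H}_{g}$ and a complex $g\times m$ matrix $Z$, we put
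\begin{equation*}
\vartheta_{\chi}(\tau,Z)=\sum_{X}\chi(X)
\exp\Bigl( \frac{\pi i}{6\ell}\tr(\tau X\,{}^{t}\!X)+2\pi i\tr({}^{t}\!XZ) \Bigr).
\end{equation*}
The functions $f_{\chi}(\tau)=\vartheta_{\chi}(\tau,0)$ are linear combinations of
the theta series of the even lattice $\langle 6\ell\rangle^{\oplus m}$ with characteristics in its dual lattice.
This lattice has even rank $m=2k$ and level $12\ell$.
Hence $f_{\chi}\in M_{k}(\G_{g}(12\ell))$ (\cite{AZ} Chapters 1 and 2).

Now fix $\tau$.
Let $A_{\tau}$ be the corresponding principally polarized abelian variety
and $\Theta$ the product theta divisor on $A_{\tau}^{m}$.
The functions $\vartheta_{\chi}(\tau,\cdot)$ are precisely the sections of $\cO(6\ell\Theta)$.
By the theorem of Lefschetz, $3\Theta$ is very ample,
so $6\ell\Theta$ generates $2\ell$-jets at the origin.
This means that every linear form on the polynomials $p(X)$ of degree $\leq 2\ell$ is equal to
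\begin{equation*}
\lambda_{\chi}(p)=\sum_{X}\chi(X)\,p(X)\exp\Bigl( \frac{\pi i}{6\ell}\tr(\tau X\,{}^{t}\!X) \Bigr)
\end{equation*}
for some $\chi$.

The map $X\mapsto(\pi i/6\ell)X\,{}^{t}\!X$ on complex $g\times m$ matrices has image $\Sigma$.
So pullback by this map is an injection $P\mapsto\tilde{P}$ from $R_{\leq\ell}$
to the polynomials in $X$ of degree $\leq 2\ell$.
Termwise differentiation gives $(P(\partial)f_{\chi})(\tau)=\lambda_{\chi}(\tilde{P})$.
Therefore every element of $R_{\leq\ell}^{\vee}$ is the $\ell$-jet at $\tau$ of some $f_{\chi}$.
\end{proof}

We can now deduce Theorem \ref{thm: level}.
Choose an integer $b\geq 1$ with $b\Lambda_{0}\subset\Lambda$ and $b\Lambda\subset\Lambda_{0}$,
and put $\G'=\G(12b^{2}\ell)$.
Then $\G'\subset\G_{g}(12\ell)$, and the index of $\G'$ in $\G(\ell)$ is at most $(12b^{2})^{4g^{2}}$.
We take $k=\lfloor g/4\rfloor$.
Proposition \ref{prop: theta}, Theorem \ref{thm: jets} and Lemma \ref{lem: gonality} (2) give
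\begin{equation*}
c_{0}\,\ell^{\lfloor g/4\rfloor} \: \leq \: \cg A(\G') \: \leq \: (12b^{2})^{4g^{2}}\cg A(\G(\ell)).
\end{equation*}
This is the second inequality in \eqref{eqn: level}.
The first one is Lemma \ref{lem: gonality} (1) for the projection $X^{n}(\G(\ell))\to A(\G(\ell))$.
\qed

\end{document}
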